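\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\arrows}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\lie}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hL}{\widehat\Lambda}
\newcommand{\wt}{\overset{w}{\otimes}}
\DeclareMathOperator{\ev}{ev}

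\begin{document}
\title{The van Est theorem for $\Z$-graded $Q$-groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mehta constructed a van Est homomorphism for $\Z$-graded $Q$-groupoids and asked when it is an isomorphism in cohomology. We give a necessary and sufficient condition for it to be a quasi-isomorphism of complete total complexes, for a $Q$-groupoid and all of its action groupoids. The condition is an estimate on the fibres near the zero locus of the homological vector field. No restriction is placed on the degrees of the coordinates or on the singularities of the zero locus. In the real analytic case the condition is purely topological. A version in a finite range of degrees is also proved, and the range is optimal.
\end{abstract}

\section{Introduction}

Van Est \cite{vanest} showed that differentiation at the identity relates the smooth cohomology of a Lie group to the cohomology of its Lie algebra. Weinstein and Xu \cite{wx} defined the corresponding map for a Lie groupoid. Crainic \cite{crainic} proved that, if the $t$-fibres are homologically $n$-connected, then this map is an \emph{$n$-equivalence}, meaning that it is an isomorphism on $H^i$ for $i\le n$ and is injective on $H^{n+1}$.

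Now let $\cG\arrows\cM$ be a \emph{$Q$-groupoid}, that is, a $\Z$-graded Lie groupoid with a multiplicative homological vector field $\psi$. Mehta \cite[Chapter 6]{mehta}, in joint work with Weinstein, extended the van Est map to a homomorphism of double complexes
\begin{equation}\label{eqn:ve}
V:(C^{p,q},\delta,\psi)\longrightarrow (W^{p,q},d_\cA,\lie_\psi).
\end{equation}
Here $C^{p,q}$ consists of the normalized groupoid $q$-cochains of internal degree $p$, and $W^{p,q}$ consists of the $q$-forms of internal degree $p$ on the algebroid $\cA$. He asked for conditions under which $V$ is an isomorphism in cohomology. Isomorphism theorems have since been obtained in several settings:
\begin{itemize}
\item for $[-1]TG$, by Arias Abad and Crainic \cite{ac} (see also \cite{lbm});
\item for homogeneous cochains on $\mathcal{VB}$-groupoids, by Cabrera and Drummond \cite{cd}, and on weighted groupoids, by Bruce, Grabowski, and Vitagliano \cite{bgv};
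\item for functions and forms on higher Lie groupoids, by Cabrera and del Hoyo \cite{cdh};
\item for derived groupoids whose face maps are smooth in the derived sense, by Nuiten \cite{nuiten}.
\end{itemize}

In all of these results the relevant fibres are manifolds. A $Q$-groupoid with coordinates of negative degree can be far more singular. For example, any function $f$ on a manifold $M$ defines a $Q$-manifold $\cM_f$, with one extra coordinate $\xi$ of degree $-1$ and $\psi=f\,\partial/\partial\xi$. The pair groupoid of $\cM_f$ is a $Q$-groupoid, whatever the closed set $f^{-1}(0)$ may be. Moreover, the double complexes (\ref{eqn:ve}) then occupy a half-plane. We work mainly with the \emph{complete} total complexes
\begin{equation}\label{eqn:tot}
C^i=\prod_{p+q=i}C^{p,q},\qquad W^i=\prod_{p+q=i}W^{p,q},
\end{equation}
which, unlike the direct sums, are invariant under quasi-isomorphisms for $\psi$. The products and sums agree if there are no coordinates of negative degree.

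The purpose of this paper is to answer Mehta's question for (\ref{eqn:tot}) with arbitrary $\Z$-gradings. Let $G\arrows M$ be the underlying ordinary groupoid. The value of $\psi$ along $G$ is a section $\kappa$ of a vector bundle, and its zero set $Z$ is a closed subgroupoid. We call $t:G\to M$ \emph{asymptotically acyclic} if, on the sets $\{|\kappa|\le\eps\}$ in the $t$-fibres, almost closed forms are almost exact, with polynomial bounds (Definition \ref{dfn:aa}). Our results are the following.
\begin{itemize}
\item $V:C\to W$ is a quasi-isomorphism for $\cG$ and all of its action groupoids if and only if $t$ is asymptotically acyclic (Theorem \ref{thm:main}).
\item If the condition holds for forms of degree at most $n$, and $W$ vanishes below degree $-a$, then $V$ is an $(n-a)$-equivalence. This is optimal for every $n$ and $a$ (Example \ref{ex:sharp}).
\item In the real analytic case, the condition can be replaced by a homological condition on the $t$-fibres of $Z$ (Theorem \ref{thm:analytic}). In the smooth case, even $Z$ together with the infinite jet of $\psi$ along $Z$ does not decide the question (Example \ref{ex:flat}).
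\item For fixed $p$, Crainic's hypothesis on $G$ suffices, and this gives an isomorphism theorem for the direct sums (Theorem \ref{thm:rows}). For (\ref{eqn:tot}) that hypothesis is neither necessary nor sufficient (Example \ref{ex:pair}).
\end{itemize}

The proofs draw on several earlier ideas. Auxiliary double complexes of fibrewise forms are used in \cite{vanest,crainic,lbm}; ours has forms in all the variables at once, which is what gives the optimal range. The description of derived de Rham cohomology by a completion is due to Bhatt \cite{bhatt} in algebraic geometry. Taroyan \cite{taroyan} carried it over to derived manifolds, showed that the de Rham theorem can fail for them, and gave sufficient conditions for it to hold. Proposition \ref{prop:key} is a relative, $\Z$-graded version of that description. For the analytic case we use a theorem of Kashiwara and Schapira \cite{ks:moderate}; see also Brasselet and Pflaum \cite{bp} for the Whitney--de Rham theorem over a point.

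The paper is arranged as follows. In \S\ref{sec:prelim} we define asymptotic acyclicity. In \S\ref{sec:res} and \S\ref{sec:rel} we reduce the problem to a complex of ordinary differential forms, and in \S\ref{sec:poincare} we determine when that complex is acyclic. The main theorems are in \S\ref{sec:main}, and the examples are in \S\ref{sec:ex}.

We use the notation of \cite{mehta}. Calligraphic letters denote finite-dimensional graded manifolds, and roman letters denote their supports, which are Hausdorff and second countable. Formulas involving points stand for morphisms. Homology has real coefficients. As in \cite{kls}, functions are homogeneous formal series in the coordinates of nonzero degree.\footnote{Polynomials are used in \cite{mehta}. There is no difference unless even coordinates of both positive and negative degree occur, in which case we pass to the formal completion. Theorem \ref{thm:rows} holds in both conventions.}

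\section{Preliminaries}\label{sec:prelim}

A complex is \emph{$m$-acyclic} if $H^i=0$ for all $i\le m$, where $m=\infty$ is allowed. We will use two standard facts.
\begin{itemize}
\item[(F)] If $B=F^{p_0}\supseteq F^{p_0+1}\supseteq\cdots$ are complexes with $B=\varprojlim B/F^p$, and each $F^p/F^{p+1}$ is $m$-acyclic, then $B$ is $m$-acyclic.
\item[(S)] A quasi-isomorphism of complexes of fine sheaves on a manifold induces a quasi-isomorphism on global sections. The complexes need not be bounded, since a manifold has finite cohomological dimension.
\end{itemize}

\subsection{Curvature and flat forms}

Let $(\cX,\psi)$ be a $Q$-manifold, and let $\ev$ denote restriction to $X$. Following \cite{kls}, the \emph{curvature} $\kappa$ is the section of a vector bundle over $X$ with local components $\kappa^b=\ev(\psi\xi^b)$, where the $\xi^b$ are the coordinates of degree $-1$. After embedding this bundle in a trivial one, we view $\kappa$ as a map $X\to\R^k$. The ideal $(\kappa)\subseteq C^\infty(X)$ is canonical. Morphisms of $Q$-manifolds respect these ideals, and the ideal of a fibre product is generated by those of its factors.

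\begin{dfn}
A function or form on $X$ is \emph{flat} if each of its derivatives, of order $\ge0$, is $O(|\kappa|^m)$ on compact sets for every $m$. The quotient of $C^\infty(X)$ by the flat functions is denoted $C^\infty_\kappa(X)$.
\end{dfn}

\begin{lemma}\label{lemma:flat}
Multiplication by $|\kappa|^2$ is bijective on flat functions, and $C^\infty_\kappa(X)=\varprojlim C^\infty(X)/(\kappa)^m$.
\end{lemma}
\begin{proof}
If $f$ is flat, then all derivatives of $f/|\kappa|^2$ are $O(|\kappa|^m)$ where $\kappa\neq0$. Since $\kappa$ is locally Lipschitz, the extension by zero is smooth and flat. This proves the first claim. It also shows that flat functions lie in $\bigcap_m(\kappa)^m$, and the reverse inclusion follows from the Leibniz rule. Finally, given a series $\sum f_\alpha\kappa^\alpha$, Borel's lemma provides a function $F(x,w)$ on $X\times\R^k$ with Taylor series $\sum f_\alpha(x)w^\alpha$. Then $F(x,\kappa(x))$ represents the series modulo every $(\kappa)^m$.
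\end{proof}

\begin{dfn}
A \emph{curved submersion} is a submersion $\pi:X\to Y$ of ordinary manifolds, with a section $e$ and a smooth map $\kappa:X\to\R^k$ such that $(e\pi)^*(\kappa)\subseteq(\kappa)$. We give $Y$ the curvature $\kappa\circ e$. The fibrewise de Rham complex modulo flat forms is denoted $\Omega_\kappa(X/Y)$, and
\[
\Lambda(X/Y)=\Omega_\kappa(X/Y)/\pi^*C^\infty_\kappa(Y)\cong\ker e^*.
\]
\end{dfn}

\begin{ex}
All structure maps of a $Q$-groupoid are $Q$-morphisms \cite[\S3.2]{mehta}. Thus $t:G\to M$, with the unit section, is a curved submersion. So is the support $G^{[q]}\to M$ of the $q$-fold fibre product $\cG^{[q]}$ of $t:\cG\to\cM$ with itself.
\end{ex}

\subsection{Asymptotic acyclicity}

Let $\pi:X\to Y$ be a curved submersion with fibres $X_y$, and fix Riemannian metrics. For $K\subseteq X$, let
\[
K(\eps)=\{x\in K:|\kappa(x)|\le\eps\},\qquad K_y(\eps)=K(\eps)\cap X_y .
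\]
We augment de Rham complexes in degree $-1$. Thus a $(-1)$-form on $X_y$ is a constant, a fibrewise $(-1)$-form on $X$ is a function on $Y$, and in this degree $d=\pi^*$.

\begin{dfn}\label{dfn:aa}
The map $\pi$ is \emph{asymptotically $n$-acyclic} if, for each $0\le i\le n$, each compact $K\subseteq X$, and each positive integer $L$, there exist a compact $K'\supseteq K$ and a positive integer $N$ with the following property. Whenever $y\in Y$, $0<\eps<1/N$, and $\omega$ is an $i$-form on $X_y$ such that
\[
|\omega|\le1\quad\text{and}\quad|d\omega|\le\eps^N\qquad\text{on }K'_y(\eps^{1/N}),
\]
there is an $(i-1)$-form $\eta$ on $X_y$ such that
\[
|\eta|\le\eps^{-1}\quad\text{and}\quad|\omega-d\eta|\le\eps^L\qquad\text{on }K_y(\eps).
\]
If $n=\infty$, we say that $\pi$ is \emph{asymptotically acyclic}.
\end{dfn}

\begin{rmk}\label{rmk:base}
Since $N$ may be increased, it suffices to check the property for $\eps$ sufficiently small, uniformly in $y$. Constants can be absorbed by applying it with $\eps^{1/2}$ and $2L+2$ in place of $\eps$ and $L$. So the metrics are irrelevant, and $|\kappa|$ may be replaced by any function comparable to it on compact sets.

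The condition passes to a base change $Y'\times_YX\to Y'$ with curvature $(\kappa_{Y'},\kappa)$. Indeed, use the function $\max(|\kappa_{Y'}|,|\kappa|)$. If its $\eps$-sublevel set in a fibre is nonempty, then that set and all larger sublevel sets are the same as in the corresponding fibre of $\pi$.
\end{rmk}

\section{A resolution of the groupoid complex}\label{sec:res}

In this section we replace $C$ by a larger complex, on which the van Est map becomes a projection.

The map $(g_0,\dots,g_q)\mapsto(g_0^{-1}g_1,\dots,g_{q-1}^{-1}g_q)$ identifies groupoid $q$-cochains with functions on $\cG^{[q+1]}$ that are invariant under simultaneous left translation. The faces omit a variable and the degeneracies repeat one. For a left-invariant vector field $X$, let $X^q$ be the operator that applies $X$ in the variable $g_q$ and then sets $g_q=g_{q-1}$. By definition \cite[\S6.2]{mehta}, $Vf(X_1,\dots,X_q)$ is the graded antisymmetrization of $X_1^1\cdots X_q^qf$.

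\begin{dfn}
Let $B^{q,r}$ be the space of left-invariant $r$-forms along the fibres of $\cG^{[q+1]}\to\cM$. Let $B^q=\prod_rB^{q,r}$, graded by internal degree plus $r$, with differential $D=d+\lie_\psi$. Let $B^q_\nu$ be the normalized part, and let $B=\prod_qB^q_\nu$, with $q$ added to the degree and with differential $\delta+(-1)^qD$.
\end{dfn}

Here $d$ is the fibrewise differential, and $\lie_\psi$ is the derivation that extends $\psi$ and anticommutes with $d$. It preserves invariance because $\psi$ is multiplicative. We have $B^0=W$ by \cite[\S3.2]{mehta}. The projections onto $r=0$ and onto $q=0$ are surjective chain maps
\[
C\xleftarrow{\ p_C\ }B\xrightarrow{\ p_W\ }W .
\]

\begin{lemma}\label{lemma:pc}
The map $p_C$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
View fibrewise forms as functions on the fibre powers of $[-1]T_t\cG\to\cM$, and let $o$ be the zero endomorphism of the vector bundle $[-1]T_t\cG\to\cG$. The maps
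\[
h_i(v_0,\dots,v_{q-1})=(v_0,\dots,v_i,ov_i,\dots,ov_{q-1})
\]
form a simplicial homotopy between $o$ and the identity. Their pullbacks preserve $r$ and commute with left translation and with $\lie_\psi$. For $r>0$ we have $o^*=0$, so $\sum(-1)^ih_i^*$ contracts $\bigl(\prod_qB^{q,r},\delta+(-1)^q\lie_\psi\bigr)$, up to sign. The normalized part is a direct summand and is therefore acyclic. Now filter $\ker p_C$ by $r$ and apply (F).
\end{proof}

\begin{lemma}\label{lemma:homotopy}
The maps $Vp_C$ and $p_W$ are chain homotopic.
\end{lemma}
\begin{proof}
Let $\Omega=\Omega(\cG/\cM)$ and let $\lambda$ be a real variable. Define $E,P:\Omega\to\Omega[\lambda,d\lambda]$ by
\[
E\omega=\lambda^r\omega\quad(\omega\in\Omega^r),\qquad P=(d+d_\lambda)E-Ed .
\]
Then $E$ is an algebra homomorphism, $P$ is an odd derivation along $E$, and both commute with $\lie_\psi$ in the graded sense.

For the moment, consider all normalized fibrewise forms on the $\cG^{[q+1]}$, invariant or not. Give them the cup product, with the signs that make $\delta$, $(-1)^qd$, and $(-1)^q\lie_\psi$ derivations. Let $V_\lambda$ apply $E$ in the variable $g_0$ and $P$ in each of $g_1,\dots,g_q$, and then restrict to the diagonal, with signs such that
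\begin{equation}\label{eqn:vlambda}
V_\lambda(\omega_0\,\delta\omega_1\cdots\delta\omega_q)=E\omega_0\,P\omega_1\cdots P\omega_q,\qquad\omega_j\in\Omega .
\end{equation}
The forms $\omega_0\,\delta\omega_1\cdots\delta\omega_q$ span the subalgebra generated by the elements $\omega$ and $(\delta+d)\omega$, $\omega\in\Omega$. On it $V_\lambda$ is multiplicative, because $\delta$ and $P$ obey the same Leibniz rule. The identities
\[
V_\lambda\circ(\delta+(-1)^qd)=(d+d_\lambda)V_\lambda,\qquad V_\lambda\circ(-1)^q\lie_\psi=\lie_\psi V_\lambda
\]
hold on the generators, hence on the subalgebra. They involve only a finite jet along the diagonal. Taylor expansion in the differences $z(g_j)-z(g_{j-1})$ of fibre coordinates shows that every finite jet of a normalized form is locally realized in the subalgebra. So the identities hold in general.

The operator $V_\lambda$ preserves invariance and sends $B^{q,r}_\nu$ to $(q+r)$-forms, counting $d\lambda$, so it extends to the product $B$. Integration over $0\le\lambda\le1$ gives a homotopy between $V_0$ and $V_1$. At $\lambda=1$ we have $E=\mathrm{id}$ and $P=0$, so $V_1=p_W$. At $\lambda=0$ all components with $r>0$ are killed, and (\ref{eqn:vlambda}) becomes $f_0\,\delta f_1\cdots\delta f_q\mapsto f_0\,df_1\cdots df_q$. On the other hand, each $X^j$ must differentiate the factor $\delta f_j$ to give a nonzero result, so
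\[
X_1^1\cdots X_q^q(f_0\,\delta f_1\cdots\delta f_q)=\pm f_0\,(X_1f_1)\cdots(X_qf_q),
\]
with the Koszul sign. Therefore $V_0=Vp_C$.
\end{proof}

\begin{cor}\label{cor:res}
Embed $B^0$ in $B^q$ by pullback along $g_0$. If $B^q/B^0$ is $m$-acyclic for all $q\ge1$, then $V$ is an $m$-equivalence.
\end{cor}
\begin{proof}
For $q\ge1$, the complex $B^q_\nu$ is a direct summand of the kernel of restriction to the diagonal, and this kernel is isomorphic to $B^q/B^0$. Filtering by $q$ and using (F), we see that $\ker p_W$ is $(m+1)$-acyclic. Thus $p_W$ is an $m$-equivalence, and the two lemmas give the result.
\end{proof}

\section{The relative de Rham complex of a $Q$-submersion}\label{sec:rel}

We next express the cohomology of $B^q/B^0$ in terms of ordinary forms. The functions of positive degree on a $Q$-manifold $\cX$ generate a $\psi$-invariant ideal. It defines the \emph{negative part} $\cX^-\subseteq\cX$ (see \cite{kls}), which has the same support and curvature as $\cX$. The complex $C^\infty(\cX^-)$ consists of finitely generated projective $C^\infty(X)$-modules in degrees $\le0$.

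Let $\cX\to\cY$ be a submersion of $Q$-manifolds with a section that is a $Q$-morphism. Let $\hO(\cX/\cY)=\prod_r\Omega^r(\cX/\cY)$, with differential $D=d+\lie_\psi$, and let $\hL(\cX/\cY)$ be its quotient by $C^\infty(\cY)$.

\begin{prop}\label{prop:key}
If $\cY=\cY^-$, then $\hL(\cX/\cY)$ is related by $C^\infty(Y)$-linear quasi-isomorphisms to $\Lambda(X/Y)\otimes_{C^\infty(Y)}C^\infty(\cY)$.
\end{prop}
\begin{proof}
Choose local base coordinates $(y,\zeta)$ and fibre coordinates $(x,z)$, where $y,x$ have degree zero and $\zeta,z$ do not. An element of $\hO$ is a homogeneous formal series in $\zeta,z,dx,dz$ with smooth coefficients. Call it flat if all the coefficients are flat. Flatness is preserved by $D$ and by $Q$-morphisms, including changes of coordinates, since each new coefficient is built from derivatives of finitely many old ones. Write $\hO_\kappa$ for the quotient by the flat elements. There are natural maps
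\begin{equation}\label{eqn:zigzag}
\hO(\cX/\cY)\to\hO_\kappa(\cX/\cY)\to\hO_\kappa(\cX^-/\cY)\leftarrow\Omega_\kappa(X/Y)\otimes_{C^\infty(Y)}C^\infty(\cY).
\end{equation}
The case $\cX=\cY$ is a retract of this diagram, so it suffices to show that all three maps are quasi-isomorphisms. By (S), we may work in a chart.

Let $\xi=\sum\kappa^b\xi^b$, summed over all coordinates of degree $-1$. Then $\psi\xi=|\kappa|^2+\nu$, where $\nu$ lies in the ideal $(\zeta,z)$. Multiplication by $\psi\xi$ is null-homotopic on the complex of flat $r$-forms with differential $\lie_\psi$. By Lemma \ref{lemma:flat} it is also invertible there, with inverse $\sum_j(-\nu)^j|\kappa|^{-2j-2}$. So this complex is acyclic. By (F), the first map in (\ref{eqn:zigzag}) is a quasi-isomorphism.

For the other two maps we use a relative form of the Mathai--Quillen--Kalkman isomorphism of \cite[\S4.2]{mehta}. Let $\gamma$ fix all functions and substitute
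\[
dx\mapsto dx+\psi x,\qquad dz\mapsto dz+\psi z .
\]
The functions $\psi x$ and $\psi z$ lie in the ideal $(\kappa,\zeta,z)$, and the coefficient ring of $\hO_\kappa$ is $(\kappa)$-adically complete by Lemma \ref{lemma:flat}. So $\gamma$ is a well-defined automorphism of $\hO_\kappa$, whose inverse is obtained by changing the sign of $\psi$.

Let $\psi_\cY$ act on the base coordinates only. Then $D\gamma=\gamma(d+\psi_\cY)$. Indeed, on functions this is the chain rule, and on $dx,dz$ it says that $D^2x=D^2z=0$. Both sides are derivations along $\gamma$ that are continuous for coefficientwise $(\kappa)$-adic convergence.

The commutator of $d+\psi_\cY$ with $\sum z\,\partial/\partial(dz)$ counts the factors $z$ and $dz$. Hence the inclusion $\iota$ of the series independent of $z,dz$ is a quasi-isomorphism for $d+\psi_\cY$. These series form the last complex in (\ref{eqn:zigzag}), so $\gamma\iota$ is a quasi-isomorphism from the last complex to the second. The same argument applies to $\cX^-$. There $\psi x=0$, so $\gamma\iota$ is the third map. Since $\gamma\iota$ is compatible with restriction to $\cX^-$, the second map is a quasi-isomorphism as well.
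\end{proof}

Let $\cP_0=t^{-1}(\cM^-)\subseteq\cG$. This $Q$-manifold has support $G$ and the same curvature as $\cG$, and $\cG$ acts on it by right multiplication.

\begin{prop}\label{prop:compare}
Suppose that $\Lambda(G^{[q]}/M)$ is $n$-acyclic for all $q\ge1$. If $W^i=0$ for $i<-a$, then $V$ is an $(n-a)$-equivalence. If $n=\infty$, then $V$ is a quasi-isomorphism, whether or not $W$ is bounded below.
\end{prop}
\begin{proof}
Filter $B^q$ by the form degree $k$ in the variable $g_0$. An invariant form is determined by its values where $g_0$ is a unit. This identifies the $k$th quotient with $\hO(\cG^{[q]}/\cM;\cE)$, the forms with coefficients in the bundle $\cE$ of algebroid $k$-forms on $\cM$. The differential is $d+\lie_\psi$.

Let $\{e_j\}$ be a homogeneous local frame of $\cE$. Define the weight of a monomial times $e_j$ to be the total degree of $e_j$ plus the degrees of those factors that are positive-degree coordinates of $\cM$. The series with all terms of weight $\ge p$ form the submodule generated by the sections of $\cE$ of degree $\ge p$. They therefore define a complete, coordinate-independent filtration that is preserved by the differential. After dividing by the part coming from $B^0$, the $p$th quotient is
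\[
\hL(\cP_0^{[q]}/\cM^-)\otimes_{C^\infty(M)}\Gamma(E_p).
\]
Here $E_p\to M$ is a vector bundle of finite rank, placed in degree $p$. A local frame consists of the degree $p$ products of an $e_j$ with positive-degree coordinates. The differential raises the degree of these products, so it acts only on the first factor of the quotient.

By Proposition \ref{prop:key}, this quotient is quasi-isomorphic to
\[
\Lambda(G^{[q]}/M)\otimes_{C^\infty(M)}\bigl(C^\infty(\cM^-)\otimes_{C^\infty(M)}\Gamma(E_p)\bigr).
\]
The first factor is bounded and $n$-acyclic. The second is a complex of projective modules and a subquotient of $W$, so it vanishes below degree $-a$. The tensor product is thus $(n-a)$-acyclic, and it is acyclic if $n=\infty$, with no bound needed. Now apply (F) twice, and then Corollary \ref{cor:res}.
\end{proof}

\begin{prop}\label{prop:test}
If the van Est map of the action groupoid $\cP_0\rtimes\cG$ is a quasi-isomorphism, then $\Lambda=\Lambda(G/M)$ is acyclic.
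\end{prop}
\begin{proof}
The action groupoid is the fibrewise pair groupoid of $\cP_0\to\cM^-$. Inserting the unit section as a first variable contracts its complete cochain complex onto $C^\infty(\cM^-)$. Its algebroid complex is $\hO(\cP_0/\cM^-)$, and on $C^\infty(\cM^-)$ the van Est map is $t^*$. So $\hL(\cP_0/\cM^-)$ is acyclic, and by Proposition \ref{prop:key} so is $\Lambda\otimes_{C^\infty(M)}C^\infty(\cM^-)$.

Suppose that $H=H^i(\Lambda)$ is the highest nonzero cohomology group of $\Lambda$. The $i$th cohomology of the tensor product is then $H\otimes H^0(C^\infty(\cM^-))=H/(\kappa_M)H$, so $H=(\kappa_M)H$. Every $i$-cocycle can therefore be written as $\omega=d\eta+\sum_b\kappa_M^b\omega_b$, where the $\omega_b$ are cocycles. Apply this to the $\omega_b$ and iterate. By Lemma \ref{lemma:flat}, the resulting series of primitives converges $(\kappa)$-adically, and the remainders tend to zero. Since $d$ is continuous, $\omega$ is exact. This contradicts $H\neq0$.
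\end{proof}

\section{The Poincar\'e lemma modulo flat forms}\label{sec:poincare}

Let $\pi:X\to Y$ be a curved submersion. We will show that $\Lambda(X/Y)$ is acyclic exactly when $\pi$ is asymptotically acyclic. We write $\|\omega\|_l$ for the supremum, over the indicated set, of the derivatives of $\omega$ of order at most $l$. For a fibrewise form on $X$, derivatives in all directions are included.

We need two constructions. Each is defined near any given compact set once $\sigma$ is small, with constants independent of $y$ and $\sigma$.
\begin{enumerate}
\item Parallel transport along geodesics from $y$, for an Ehresmann connection, trivializes $\pi$ over the ball $U_y(\sigma)$ of radius $\sigma$. It moves points, and hence changes $|\kappa|$, by $O(\sigma)$. Each derivative of the trivialization and of its inverse is bounded.
\item Embed $X$ in a Euclidean space. Pull a form on $X_y$ back to a tubular neighborhood, convolve with a bump function of width $\sigma$, and restrict to $X_y$. This defines a chain map $S_\sigma$. Averaging the straight-line homotopies of the translations gives an operator $H_\sigma$ such that
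\[
1-S_\sigma=dH_\sigma+H_\sigma d,\qquad \|S_\sigma\omega\|_l=O(\sigma^{-l})\|\omega\|_0,\qquad\|H_\sigma\omega\|_l=O(1)\|\omega\|_l .
\]
The norms on the right are taken within distance $O(\sigma)$ of the set used on the left. We set $S_\sigma=1$ in degree $-1$ and $H_\sigma=0$ in degree $0$.
\end{enumerate}
Forms defined near a compact set will be extended by cutoff functions without comment.

\begin{lemma}\label{lemma:scale}
Let $\pi$ be asymptotically $n$-acyclic and let $0\le i\le n$. For each compact $K$ and each $L$, there exist a compact $K'$ and an $N$ such that the following holds for all small $\eps$. If $\omega\in\Omega^i(X/Y)$ satisfies $\|\omega\|_N\le1$ and $\|d\omega\|_N\le\eps^N$ on $K'(\eps^{1/N})$, then there is an $\eta\in\Omega^{i-1}(X/Y)$ with
\[
\|\eta\|_l\le\eps^{-l-1}\quad(l\le L),\qquad\|\omega-d\eta\|_L\le\eps^L\qquad\text{on }K(\eps).
\]
\end{lemma}
\begin{proof}
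Let $k=2L+1$, and let $K^+$ be a compact neighborhood of $K$. Let $K'$ and $N_1$ be given by Definition \ref{dfn:aa} for $K^+$ and the exponent $2k$. Put $N=2N_1+k+L$.

For $y\in\pi(K)$, trivialize over $U_y(\eps)$ and expand in normal coordinates $u$ centered at $y$:
\[
\omega=\sum_{|\alpha|<k}u^\alpha\beta_\alpha+R .
\]
The $\beta_\alpha$ are forms on $X_y$, with $\|\beta_\alpha\|_L=O(1)$ and $\|d\beta_\alpha\|_L=O(\eps^N)$ on $K'_y(\eps^{1/N})$. On the part of $K(\eps)$ over $U_y(\eps)$, we have $\|R\|_l=O(\eps^{k-l})$ for $l\le L$.

Definition \ref{dfn:aa}, at the scale $\eps^{1/2}$, gives forms $\theta_\alpha$ with $|\theta_\alpha|=O(\eps^{-1/2})$ and $|\beta_\alpha-d\theta_\alpha|=O(\eps^k)$ on $K^+_y(\eps^{1/2})$. For small $\eps$, this set contains all points of $X_y$ within distance $O(\eps)$ of $K(\eps)$. Let $\eta_y=\sum u^\alpha(S_\eps\theta_\alpha+H_\eps\beta_\alpha)$. Then
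\[
\omega-d\eta_y=R+\sum u^\alpha\bigl(S_\eps(\beta_\alpha-d\theta_\alpha)+H_\eps d\beta_\alpha\bigr).
\]
So, for $l\le L$, we have $\|\eta_y\|_l=O(\eps^{-l-1/2})$ and $\|\omega-d\eta_y\|_l=O(\eps^{k-l})$ on the part of $K(\eps)$ over $U_y(\eps)$.

Patch the $\eta_y$ with a partition of unity near $\pi(K)$ that is subordinate to these balls, has bounded multiplicity, and has $l$th derivatives $O(\eps^{-l})$. Functions on $Y$ commute with $d$, so both estimates persist. For small $\eps$ they imply the stated bounds.
\end{proof}

\begin{prop}\label{prop:suff}
If $\pi$ is asymptotically $n$-acyclic, then $\Lambda(X/Y)$ is $n$-acyclic.
\end{prop}
\begin{proof}
Let $0\le i\le n$, and let $\omega\in\Omega^i(X/Y)$ be such that $d\omega$ is flat. We must find $\eta$ such that $\omega-d\eta$ is flat. Let $\eps_j=2^{-j}$, and let $K_1\subseteq K_2\subseteq\cdots$ be compact sets whose interiors cover $X$.

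For each $L$, Lemma \ref{lemma:scale} for $(K_L,L)$ applies to a constant multiple of $\omega$ at the scale $\eps_j$, for all large $j$. By letting $L$ tend to infinity sufficiently slowly with $j$, we obtain forms $\eta_j$ such that, for all $l$, $m$, and compact $K$,
\begin{equation}\label{eqn:first}
\|\eta_j\|_l=O(\eps_j^{-l-2}),\qquad\|\omega-d\eta_j\|_l=O(\eps_j^m)\qquad\text{on }K(\eps_j).
\end{equation}

If $i=0$, apply $1-\pi^*e^*$ to $\omega-\pi^*\eta_j$. Since $|\kappa\circ e\pi|=O(|\kappa|)$ on compact sets, (\ref{eqn:first}) shows that $\omega-\pi^*e^*\omega$ is flat.

Now let $i\ge1$, and put $\beta_j=\eta_j-\eta_{j-1}$. Let $N=N_L$ be given by Lemma \ref{lemma:scale} for $(K_L,L)$ in degree $i-1$. We may assume that $3\le N_1\le N_2\le\cdots$. Put $\sigma=\eps_j^N$. By (\ref{eqn:first}), the lemma applies to $\sigma^2\beta_j$ at the scale $\sigma$ for all large $j$. It gives a form $\theta$ with $\|\beta_j-d\theta\|_L\le\sigma^{L-2}$ on $K_L(\sigma)$. For large $j$ we also have $\|\omega-d\eta_{j-1}\|_L\le\sigma^L$ on $K_L(\eps_{j-1})$.

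Again let $L$ increase slowly with $j$. We obtain numbers $\sigma_j\le\eps_j$ with $\sigma_{j+1}\le\sigma_j/8$, and forms $\phi_j=\beta_j-d\theta_j$, such that, for all $l$, $m$, and compact $K$,
\begin{equation}\label{eqn:second}
\|\phi_j\|_l=O(\sigma_j^m)\ \text{ on }K(\sigma_j),\qquad\|\omega-d\eta_{j-1}\|_l=O(\sigma_j^m)\ \text{ on }K(\eps_{j-1}).
\end{equation}
Let $\chi_j=\chi(|\kappa|^2/\sigma_j^2)$, where $\chi$ is supported in $(-1,1)$ and equals $1$ on $[0,1/4]$. The derivatives of $\chi_j$ grow polynomially in $1/\sigma_j$, so by (\ref{eqn:second}) the series
\[
\eta=\eta_0+\sum_{j\ge1}\chi_j\phi_j
\]
converges in the $C^\infty$ topology. Where $|\kappa|<\sigma_{j-1}/2$, the initial terms of $d\eta$ telescope, and
\[
\omega-d\eta=(\omega-d\eta_{j-1})-\sum_{h\ge j}d(\chi_h\phi_h).
\]
On compact sets, each derivative of the right side is $O(\sigma_j^m)$ in this region. It is therefore $O(|\kappa|^m)$ where $\sigma_j/2\le|\kappa|<\sigma_{j-1}/2$, uniformly in $j$, and it vanishes where $\kappa=0$. Thus $\omega-d\eta$ is flat.
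\end{proof}

\begin{cor}\label{cor:powers}
If $\pi$ is asymptotically $n$-acyclic, then $\Lambda(X^{[q]}/Y)$ is $n$-acyclic for every fibre power $X^{[q]}$.
\end{cor}
\begin{proof}
Filter the cokernel of the split injection $\Omega_\kappa(X^{[q-1]}/Y)\to\Omega_\kappa(X^{[q]}/Y)$ by the form degree $k\ge0$ in the first $q-1$ variables. The quotients are the tensor products of $\Lambda(X^{[q]}/X^{[q-1]})$ with the projective modules $\Omega^k(X^{[q-1]}/Y)$. They are $n$-acyclic by Remark \ref{rmk:base} and Proposition \ref{prop:suff}. The result follows by induction on $q$.
\end{proof}

\begin{prop}\label{prop:nec}
If $\Lambda(X/Y)$ is acyclic, then $\pi$ is asymptotically acyclic.
\end{prop}
\begin{proof}
Give $\Omega^i=\Omega^i(X/Y)$, $i\ge-1$, the $C^\infty$ topology. The flat forms $I^i$ are also a Fr\'echet space, whose seminorms are the best constants in the flatness estimates. By hypothesis, the cone
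\[
F^i=\Omega^i\oplus I^{i+1},\qquad\partial(\omega,\alpha)=(d\omega+\alpha,-d\alpha),
\]
is an exact complex of Fr\'echet spaces. Fix $i\ge0$, $K$, and $L$, and consider the continuous seminorm
\[
p(\omega,\alpha)=\sup_K|\omega|+\sup_{K\cap\{\kappa\ne0\}}|\kappa|^{-L-1}|\alpha| .
\]
Given $u\in F^i$, use the open mapping theorem first to lift $\partial u$ to an element $w$, and then to lift the cocycle $u-w$. This yields continuous seminorms $p'$ on $F^i$ and $F^{i+1}$ such that $p'(u)<b_1$ and $p'(\partial u)<b_2$ imply
\begin{equation}\label{eqn:open}
u=\partial v+w,\qquad p(v)<b_1+b_2,\qquad p(w)<b_2
\end{equation}
for some $v,w$. We may assume that $p'$ involves only finitely many derivatives and powers of $|\kappa|$, on a compact set $K^+\supseteq K$. Let $K'$ be a compact neighborhood of $K^+$.

Let $y,\eps,\omega$ be as in Definition \ref{dfn:aa}, with $N$ to be chosen, and put $\sigma=\eps^{2/N}$. Extend $S_\sigma\omega$ by parallel transport to a fibrewise form $\omega'$ over $U_y(\sigma)$. Let $\rho$ be the product of $\chi(|\kappa|^2/\sigma^2)$ with a similar cutoff on $Y$ that is supported in $U_y(\sigma)$ and equals $1$ at $y$. For small $\eps$, the form $\omega'$ is defined near $K^+\cap\operatorname{supp}\rho$, and there it depends only on the values of $\omega$ on $K'_y(\eps^{1/N})$.

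The fibrewise differential $d\rho$ vanishes where $|\kappa|<\sigma/2$, so we have elements of the cone
\[
u=(\rho\omega',-d\rho\wedge\omega'),\qquad\partial u=(\rho\,d\omega',-d\rho\wedge d\omega').
\]
For small $\sigma$ they satisfy $p'(u)<\sigma^{-c}$ and $p'(\partial u)<\sigma^{-c}\eps^N$, where $c$ depends only on $p'$. Choose $N\ge\max(4c,L+1,3)$, so that $\sigma^{-c}\le\eps^{-1/2}$.

For small $\eps$ we have $\rho=1$ on $K_y(\eps)$. If $\eta$ is the first component of $v$, then (\ref{eqn:open}) gives $|\eta|\le2\eps^{-1/2}$ and $|S_\sigma\omega-d\eta|=O(\eps^{L+1/2})$ on $K_y(\eps)$. Finally, $\omega=S_\sigma\omega+dH_\sigma\omega+O(\eps^N)$ and $H_\sigma\omega=O(1)$ on this set. So $\eta|_{X_y}+H_\sigma\omega$ satisfies the bounds of Definition \ref{dfn:aa} once $\eps$ is small.
\end{proof}

\section{The van Est theorem}\label{sec:main}

\subsection{The general case}

By an \emph{action groupoid} of $\cG$ we mean the $Q$-groupoid $\cP\rtimes\cG$ of a right action on a $Q$-manifold $\cP$, where $\cP\to\cM$ and the action map are $Q$-morphisms. The case $\cP=\cM$ gives $\cG$ itself. The preceding results combine to give our main theorem.

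\begin{thm}\label{thm:main}
Let $\cG\arrows\cM$ be a $\Z$-graded $Q$-groupoid, with complete total complexes $C$ and $W$.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $t:G\to M$ is asymptotically acyclic;
\item the van Est map is an isomorphism in all degrees of cohomology, for $\cG$ and for every action groupoid of $\cG$;
\item the van Est map is an isomorphism in all degrees of cohomology for $t^{-1}(\cM^-)\rtimes\cG$.
\end{enumerate}
\item If $t$ is asymptotically $n$-acyclic and $W^i=0$ for $i<-a$, then $V:H^i(C)\to H^i(W)$ is an isomorphism for $i\le n-a$ and is injective for $i=n-a+1$.
\end{enumerate}
\end{thm}
\begin{proof}
Corollary \ref{cor:powers} and Proposition \ref{prop:compare} give the second statement. The target map of an action groupoid is a base change of $t$, so together with Remark \ref{rmk:base} they also show that (a) implies (b). Condition (c) is a special case of (b), and it implies (a) by Propositions \ref{prop:test} and \ref{prop:nec}.
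\end{proof}

\begin{rmk}
One can take $a=0$ whenever $\cM$ has no coordinates of negative degree and $\cG$ has none of degree less than $-1$.

Action groupoids are needed for a converse even in the ordinary case. For the fundamental groupoid of $\R P^2$, both $H(C)$ and $H(W)$ equal $\R$, although the $t$-fibres are $2$-spheres.
\end{rmk}

\subsection{The real analytic case}

Let $\pi:X\to Y$ be a curved submersion, and let $Z=\kappa^{-1}(0)$.

\begin{dfn}
We say that $Z$ is \emph{uniformly $n$-acyclic} if each compact $K\subseteq Z$ lies in a compact $K'\subseteq Z$ such that $\widetilde H_i(K\cap X_y)\to\widetilde H_i(K'\cap X_y)$ is zero for all $y$ and all $0\le i\le n$.
\end{dfn}

If $Z\to\pi(Z)$ is proper or locally trivial, this just says that its fibres are homologically $n$-connected.

We will use the following results of Kashiwara and Schapira \cite[\S\S2--3]{ks:moderate}. On a real analytic manifold $X$, there is an exact functor $F\mapsto F\wt C_X^\infty$ from $\R$-constructible sheaves to soft $\mathcal D_X$-modules. For a closed subanalytic set $S$, it sends $\mathbb C_S$ to the \emph{Whitney functions} on $S$, which are the smooth functions modulo those vanishing to infinite order on $S$. If an analytic submersion $\pi:X\to Y$ is proper on the support of $F$, their direct image theorem gives an isomorphism, natural in $F$,
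\begin{equation}\label{eqn:ks}
R\pi_!F\wt C^\infty_Y\;\cong\;R\pi_!\bigl(\Omega^\bullet_{X/Y}\otimes(F\wt C_X^\infty)\bigr).
\end{equation}
Here we have written $R\mathcal Hom_{\mathcal D_X}(\mathcal D_{X\to Y},\,\cdot\,)$ as the relative de Rham complex.

\begin{prop}\label{prop:analytic}
Suppose that $\pi$, $e$, and $\kappa$ are real analytic.
\begin{enumerate}
\item If $Z$ is uniformly $n$-acyclic, then $\Lambda(X/Y)$ is $n$-acyclic.
\item If $\pi$ is asymptotically $n$-acyclic, then $Z$ is uniformly $n$-acyclic.
\end{enumerate}
\end{prop}
\begin{proof}
By \L ojasiewicz's inequality, $|\kappa|$ locally dominates a power of the distance to $Z$. So $\Omega_\kappa(X/Y)$ is the complex of fibrewise Whitney forms on $Z$. Let $\Lambda'$ be the kernel of its surjection onto the Whitney forms on $Z\cap e(Y)$. The radial homotopy in a fibrewise tubular neighborhood of $e(Y)$ preserves infinite-order vanishing on $Z\cap e(Y)$, so it contracts the latter complex onto $C^\infty_\kappa(Y)$. Thus $\Lambda'$ is quasi-isomorphic to $\Lambda(X/Y)$. We may use complex coefficients.

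Exhaust $Z$ by compact subanalytic sets $Z_j$ such that $e\pi(Z_j)\subseteq Z_j$ and each pair $(Z_j,Z_{j+1})$ has the property required of $(K,K')$. Let $F_j=\mathbb C_{Z_j\setminus e(Y)}$. The stalks of $R^i\pi_!F_j$ are the reduced cohomology groups of the fibres of $Z_j$. Hence the restriction $F_{j+1}\to F_j$ induces zero on $R^i\pi_!$ for $i\le n$.

Let $\Lambda_j$ be the complex of global sections of $\Omega^\bullet_{X/Y}\otimes(F_j\wt C^\infty_X)$. By (\ref{eqn:ks}), exactness, and softness,
\[
H^i(\Lambda_j)=\Gamma\bigl(Y,R^i\pi_!F_j\wt C_Y^\infty\bigr).
\]
So the maps $\Lambda_{j+1}\to\Lambda_j$, which are surjective, vanish on $H^i$ for $i\le n$. Since $\Lambda'=\varprojlim\Lambda_j$, the Milnor exact sequence proves the first statement.

For the second, we may assume that $K\subseteq Z$ is subanalytic. Let $K'\subseteq X$ be a compact subanalytic set satisfying Definition \ref{dfn:aa} with $L=1$ for all $i\le n$, and fix $y$. The set $S=Z\cap K'\cap X_y$ is a neighborhood retract in $X_y$. So each class in $H^i(S)$ is represented by a form $\omega$ on $X_y$ that is closed near $S$, and hence on $K'_y(\eps^{1/N})$ for small $\eps$. It follows that $\omega$ is a uniform limit of exact forms on $K\cap X_y$.

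The homology of $K\cap X_y$ is represented by subanalytic cycles, which have finite volume and satisfy Stokes' theorem \cite{hardt}. Therefore $\omega$ vanishes on $\widetilde H_i(K\cap X_y)$, and this group maps to zero in $\widetilde H_i(S)$.
\end{proof}

\begin{thm}\label{thm:analytic}
Let $\cG$ be a $Q$-groupoid for which $t:G\to M$, the unit section, and $\kappa$ are real analytic, and let $Z\subseteq G$ be the zero locus of $\psi$.
\begin{enumerate}
\item Conditions (a)--(c) of Theorem \ref{thm:main} hold if and only if $Z$ is uniformly $\infty$-acyclic.
\item If $Z$ is uniformly $n$-acyclic and $W^i=0$ for $i<-a$, then $V$ is an $(n-a)$-equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
The first statement follows from Propositions \ref{prop:analytic} and \ref{prop:nec}. By the K\"unneth formula, uniform $n$-acyclicity passes to the fibre powers of $Z$. The second statement then follows from Propositions \ref{prop:analytic} and \ref{prop:compare}.
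\end{proof}

\subsection{Fixed internal degree and direct sums}

If $p$ is fixed, then $\psi$ plays no role, and the classical hypothesis is enough. In the next theorem, functions may be either formal or polynomial in the coordinates of nonzero degree.\footnote{Partitions of unity also exist in the polynomial convention. If $f$ is a bump function of the degree zero coordinates of one chart, then $1+f^2$ is invertible in every chart. This forces $f-\ev f$ to be nilpotent there, so a locally finite sum of bump functions with positive evaluation is invertible.}

\begin{thm}\label{thm:rows}
If the $t$-fibres of $G$ are homologically $n$-connected, then $V:C^{p,\bullet}\to W^{p,\bullet}$ is an $n$-equivalence for every $p\in\Z$. If $n=\infty$, then $V$ is a quasi-isomorphism of the direct sum total complexes.
\end{thm}
\begin{proof}
Apply \S\ref{sec:res} with $\psi=0$, in internal degree $p$, and use the first filtration in the proof of Proposition \ref{prop:compare}. It suffices to show that $\Omega^\bullet(\cG^{[q]}/\cM;\cE)/\Gamma(\cE)$ is $n$-acyclic with respect to form degree.

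Let $F$ be the sheaf of sections of $\cE$ of internal degree $p$, and let $\pi:G^{[q]}\to M$ be the projection. By the Poincar\'e lemma, the fibrewise forms give a fine resolution of $\pi^{-1}F$. By Verdier duality \cite[Chapter III]{ks:sheaves},
\[
R\pi_*\pi^{-1}F=R\mathcal Hom(R\pi_!\pi^!\R,F).
\]
The stalks of $R\pi_!\pi^!\R$ compute the homology of the fibres, placed in nonpositive degrees, and these fibres are homologically $n$-connected. So the cone of $F\to R\pi_*\pi^{-1}F$ is $n$-acyclic. Taking hypercohomology proves the first claim.

If $n=\infty$, the cone of $V$ is exact for each fixed $p$. A cocycle in its direct sum total complex has finitely many components. It is reduced to zero by repeatedly subtracting a coboundary that cancels the component with the largest $q$.
\end{proof}

When the direct sums differ from the products, we claim no converse for them.

\section{Examples}\label{sec:ex}

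\begin{ex}[Optimality of the range]\label{ex:sharp}
Let $M$ be the torus $T^{n+2}$ with two points removed, let $\widetilde M$ be its preimage in $\R^{n+2}$, and let $G=(\widetilde M\times\widetilde M)/\Z^{n+2}$, with $\psi=0$. Then $t$ is locally trivial with fibre $\widetilde M$. Every compact subset of $\widetilde M$ lies in a homologically $n$-connected compact domain, so $Z=G$ is uniformly $n$-acyclic. If $h$ is the Hodge homotopy of such a domain, then $H_\sigma+hS_\sigma$, for fixed small $\sigma$, is a homotopy operator that is bounded in the supremum norm. So $t$ is also asymptotically $n$-acyclic.

The groupoid is Morita equivalent to $\Z^{n+2}$ and its algebroid is $TM$. Hence $H(C)\cong H(T^{n+2})$ by \cite{crainic}, and $H(W)=H(M)$. Their dimensions are $n+2$ and $n+3$ in degree $n+1$, and $1$ and $0$ in degree $n+2$.

Now take the product of $G$ with the unit groupoid of a point with $a$ coordinates of degree $-1$. This tensors $V$ with an exterior algebra whose lowest degree is $-a$. The resulting van Est map is not surjective in degree $n-a+1$ and is not injective in degree $n-a+2$.
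\end{ex}

\begin{ex}[Pair groupoids]\label{ex:pair}
Let $f\in C^\infty(M)$ have a zero, and let $\cG$ be the pair groupoid of $\cM_f$. Inserting that zero as a first variable contracts $C$ onto $\R$, and $W=\hO(\cM_f/\mathrm{pt})$. By Proposition \ref{prop:key} and \S\ref{sec:poincare}, $V$ is a quasi-isomorphism exactly when $M\to\mathrm{pt}$ is asymptotically acyclic for $\kappa=f$. If $f$ is analytic with compact zero set, this means that $f^{-1}(0)$ has the homology of a point.

For $M=\R$ and $f=x^2-1$, it follows that $V$ is a quasi-isomorphism for every fixed $p$, but not on $C$. For $M=S^1$ and $f=1-\cos\theta$, it is a quasi-isomorphism on $C$, but not for $p=0$.
\end{ex}

\begin{ex}[Flat curvature]\label{ex:flat}
In the previous example, let $M=\R$ and consider
\[
f_1=e^{-1/x^2},\qquad f_2=e^{-1/x^2}\sin^2(1/x)+e^{-1/x^4}.
\]
In both cases $Z$ is a single point, at which $\psi$ vanishes to infinite order. The sublevel sets of $f_1$ are intervals, so Definition \ref{dfn:aa} is verified by integrating from $0$, and $V$ is a quasi-isomorphism.

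For $f_2$, let $x_k=1/(k\pi)$ and $\eps=f_2(x_k)=e^{-k^4\pi^4}$. For any $N$, we have $f_2(x_{k+1/2})>\eps^{1/N}$ once the integer $k$ is large. A function that rises from $0$ to $1$ in a small neighborhood of $x_{k+1/2}$ is then closed on $\{f_2\le\eps^{1/N}\}$, but it is not close to any constant on $\{0,x_k\}$. So Definition \ref{dfn:aa} fails for $i=0$, and $V$ is not a quasi-isomorphism.
\end{ex}

\end{document}
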